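\documentclass{amsart}

\usepackage{amssymb}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\Gal}{{\operatorname{Gal}}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Global dimensions and the Frobenius--Schur exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Let $N$ be the Frobenius--Schur exponent of a modular
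category and $M$ be the geometric mean of the Galois conjugates of its
global dimension. Czenky, Plavnik and Schopieray asked whether $N/M$ is
bounded. We show that it is not, and that the maximal order of $N$ is
exactly $3^{-2/3}e^{-2\gamma}M(\log M)^2$. Only the quantum $SO(3)$
categories of prime exponent are responsible for this growth: if none of
them is a factor, then $N<10M$. The proof combines the Schur relations in
the Grothendieck ring with the $p$-adic properties of the representations
of $\SL_2(\Z/p^k\Z)$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec0}

By Lagrange's theorem, the exponent of a finite group divides its order.
Both numbers have analogues for a spherical fusion category $\cC$ over
$\C$. The exponent is replaced by the Frobenius--Schur exponent $N(\cC)$
of Ng and Schauenburg \cite{NS1}; if $\cC$ is modular, this is the order
of the $T$-matrix. The order is replaced by the global dimension
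$\dim\cC$, a totally positive algebraic integer which need not be rational.
We measure its size by the geometric mean of its Galois conjugates,
\[ M(\cC)=\operatorname{Ndim}(\cC)^{1/d},\]
where $d$ is the degree of $\dim\cC$ and $\operatorname{Ndim}(\cC)$ is
the product of its $d$ conjugates.

Czenky, Plavnik and Schopieray \cite[Remark~4.2]{CPS} raised the question
whether $N(\cC)$ is bounded by a constant multiple of $M(\cC)$ as $\cC$
runs over all modular categories. The purpose of this note is to answer
this question and to find the optimal bound. We do this by estimating
the valuations of $\dim\cC$, one prime at a time. Section~\ref{sec1}
contains the arithmetic that we need, which relates Schur elements of
symmetric algebras to the different of a number field. In
Section~\ref{sec2} it is combined with the congruence property and the
Galois symmetry of the modular representation \cite{NS2}, \cite{DLN}.

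The results involve Euler's constant $\gamma$ and the numbers
\[ c_2=4,\qquad c_3=3^{1/3},\qquad c_p=p^{2/(p-1)} \quad
\mbox{for primes $p\geq 5$}.\]
For odd $m\geq 5$, let $\cT_m$ be the adjoint subcategory of the quantum
group category of $\mathfrak{sl}_2$ at level $m-2$; see Example~\ref{exp1}.

\begin{thm} \label{main1} Every modular category $\cC$ satisfies
\[ N(\cC)\leq M(\cC)\prod_{p\mid N(\cC)} c_p,\]
and every finite set of primes is the set of prime divisors of $N(\cC)$
for some $\cC$ for which equality holds. Furthermore,
\[ \limsup_{M(\cC)\rightarrow\infty}\;
\frac{N(\cC)}{M(\cC)\,(\log M(\cC))^2}=3^{-2/3}e^{-2\gamma}.\]
In particular, $N(\cC)/M(\cC)$ is unbounded.
\end{thm}

\begin{thm} \label{main2} Let
$\kappa=4\prod_{p\geq 3}p^{2/(p(p-1))}\approx 9.06$.
\begin{itemize}
\item[(a)] Let $\cC$ be a modular category which has no Deligne factor
Galois conjugate to $\cT_p$ for a prime $p\geq 5$. Then
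$N(\cC)\leq\kappa\,M(\cC)$.
\item[(b)] Every spherical fusion category $\cA$ satisfies
$N(\cA)\leq \kappa\,M(\cA)^2$.
\end{itemize}
\end{thm}

For modular $\cC$, a theorem of Etingof \cite{Et} implies that
$N(\cC)\leq M(\cC)^{5/2}$. By counting objects in Galois orbits, Czenky,
Plavnik and Schopieray \cite[Prop.~4.1]{CPS} obtained
$N(\cC)\leq 8\cdot 3^{r-1}M(\cC)^r$, where $r$ is the number of primes
dividing $N(\cC)$; this is a linear bound when $N(\cC)$ is a prime power.
Their estimates for different primes cannot be multiplied without raising
$M(\cC)$ to a power, which is why we work with valuations instead. The
categories $\cT_p$ were characterised by Ng, Wang and Zhang \cite{NWZ},
whose theorem we use. They also appear as extremal cases among the
categories of prime power exponent in the work of Yu \cite{Yu}. As a
by-product, we remove the prime power hypothesis from the bounds in terms
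of $\operatorname{Ndim}(\cC)$ in \cite[Theorem~4.3]{CPS}; see
Corollary~\ref{cornorm}.

\section{Symmetric algebras and the different} \label{sec1}

Let $p$ be a prime. We fix a valuation $v$ of
$\overline{\Q}\subseteq\C$ such that $v(p)=1$. For an extension $L/L_0$
of number fields, let $\delta(L/L_0)$ be the value of $v$ on its
different. This number is additive in towers. If $e$ is the ramification
index of $L/\Q$ at $v$, then $\delta(L/\Q)\geq 1-1/e$, and
$\delta(L/\Q)\geq 1$ if $p$ divides~$e$. If $L/L_0$ is totally ramified at
$v$, then
\begin{equation} \label{eqtr}
v(x)\geq-\delta(L/L_0)\quad\Rightarrow\quad v(\Tr_{L/L_0}(x))\geq 0
\qquad (x\in L).
\end{equation}
(See \cite[Chap.~III]{Se}.) The argument in the next two proofs goes back
to Noether's treatment of the different \cite{No}.

\begin{lem} \label{lemdiff} Let $L/L_0$ be a Galois extension which is
totally ramified at $v$. Let $y_i,y_i'$ be finitely many elements of $L$
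such that $\sum_i y_i\,\sigma(y_i')$ equals $1$ for $\sigma=1$, and $0$ for
all other $\sigma\in\Gal(L/L_0)$. Then
\[ \min_i v(y_i)+\min_i v(y_i')\leq-\delta(L/L_0).\]
\end{lem}

\begin{proof} Choose $x\in L$ with $v(x)=-\delta(L/L_0)-\min_iv(y_i')$. The
hypothesis gives $x=\sum_i y_i\Tr_{L/L_0}(xy_i')$. By \eqref{eqtr}, it
follows that $v(x)\geq\min_i v(y_i)$.
\end{proof}

Now let $A$ be a symmetric $\Z$-algebra with a finite basis $B$ and dual
basis $\{b^\vee\mid b\in B\}\subseteq A$. The {\em Schur element} of a
ring homomorphism $\chi\colon A\rightarrow\C$ is
\[ f_\chi=\sum_{b\in B}\chi(b)\,\chi(b^\vee).\]

\begin{prop} \label{propschur} Let $K=\Q(\chi(b)\mid b\in B)$. Then
$f_\chi$ lies in the different of $K/\Q$. Consequently, if $v(f_\chi)>0$,
then the following hold:
\begin{itemize}
\item[(a)] $v(f_\chi)\geq 1/2$.
\item[(b)] $v(f_\chi)\geq 1$ if $p=2$ and $K$ lies in a cyclotomic field.
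\end{itemize}
\end{prop}

\begin{proof} Let $\sigma\colon K\rightarrow\C$ be an embedding other than
the inclusion. Then $\sigma\circ\chi\neq\chi$, and so
$\sum_b\chi(b)\,\sigma(\chi(b^\vee))=0$ by the Schur relations
\cite[7.2.2]{GP}. Hence
\[ f_\chi\,x=\sum_{b\in B}\chi(b)\,\Tr_{K/\Q}\bigl(x\,\chi(b^\vee)\bigr)
\qquad\mbox{for all $x\in K$}.\]
If $x$ lies in the inverse different, then the right hand side is an
algebraic integer. This proves the first statement. Let $e$ be the
ramification index of $K$ at $v$. If $e=1$, then $v(f_\chi)\in\Z$.
Otherwise $v(f_\chi)\geq\delta(K/\Q)\geq 1/2$; in the situation of (b),
$e$ is then even and so $\delta(K/\Q)\geq 1$.
\end{proof}

\begin{exmp} \label{expgr} Let $\cA$ be a spherical fusion category. Its
Grothendieck ring is symmetric, the trace form being the coefficient of the
unit object. We can take for $B$ the classes of simple objects; then
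$[X]^\vee=[X^*]$. The Schur element of the dimension homomorphism is
$\dim\cA$.
\end{exmp}

We write $\zeta_n=\exp(2\pi i/n)$ and denote Euler's function by $\varphi$.

\begin{lem} \label{lemcomp} Let $q=p^k$ be the largest power of $p$
dividing $n$, and assume that $k\geq 2$. Let $x\in\Q(\zeta_n)$ and write
$x=x_0+\ldots+x_{p-1}$ with $x_j\in\zeta_q^j\,\Q(\zeta_{n/p})$. Then
$v(x_j)\geq v(x)-p^{1-k}$ for all $j$.
\end{lem}

\begin{proof} We may assume that $x\neq 0$. The value groups of
$\Q(\zeta_n)$ and $\Q(\zeta_{n/p})$ are generated by $1/\varphi(q)$ and
$p/\varphi(q)$, respectively. Since $(p-1)/\varphi(q)=p^{1-k}$, there is
some $a\in\Q(\zeta_{n/p})$ with $v(x)-p^{1-k}\leq v(a)\leq v(x)$. The
elements $1,\zeta_q,\ldots,\zeta_q^{p-1}$ form a basis of the valuation
ring of $\Q(\zeta_n)$ over that of $\Q(\zeta_{n/p})$. Expanding $x/a$ in
this basis, we see that $v(x_j)\geq v(a)$.
\end{proof}

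\section{The modular representation} \label{sec2}

Let $\cC$ be a modular category; our general reference is \cite{EGNO}. Let
$\Pi$ be the set of its simple objects (up to isomorphism), with unit
object $0\in\Pi$, and let $S,T$ be its modular data. We set $D=\dim\cC$,
$N=N(\cC)$ and $M=M(\cC)$. There is a representation $\rho$ of $\SL_2(\Z)$
on the vector space with orthonormal basis $\{e_X\mid X\in\Pi\}$ such that
\[ s:=\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix}=S/\sqrt{D},\qquad
t:=\rho\begin{pmatrix}1&1\\0&1\end{pmatrix}=t_0T=\operatorname{diag}(t_X),\]
where $t_0$ is a root of unity. Let $n$ be the order of $t$ and
$F=\Q(\zeta_n)$; note that $N$ divides $n$. For $a\in(\Z/n\Z)^\times$, let
$\sigma_a$ be the automorphism of $F$ with $\sigma_a(\zeta_n)=\zeta_n^a$.
We shall use the following known results.
\begin{itemize}
\item[{\bf (M1)}] The matrix $s$ is symmetric and unitary, the entries
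$s_{X0}$ are real and non-zero, and the entries of $\sqrt{D}\,s$ are
algebraic integers. The maps $\chi_X\colon Y\mapsto s_{XY}/s_{X0}$ are
the characters of the Grothendieck ring. The Schur element of $\chi_X$ is
$f_X=s_{X0}^{-2}$, and it divides $D$. (See \cite[\S\S 8.13--8.16]{EGNO}.)
\item[{\bf (M2)}] The representation $\rho$ factors through
$\SL_2(\Z/n\Z)$, and its matrices have entries in $F$. (See \cite{NS2} and
\cite[Theorem~II]{DLN}.)
\item[{\bf (M3)}] The group $\Gal(F/\Q)$ acts on $\Pi$ by
$\chi_{\sigma X}=\sigma\circ\chi_X$, and there are signs
$\epsilon_\sigma(X)$ such that
\[ \sigma(s_{XY})=\epsilon_\sigma(X)\,s_{\sigma X,Y}=
\epsilon_\sigma(Y)\,s_{X,\sigma Y},\qquad t_{\sigma X}=\sigma^2(t_X).\]
The element $\operatorname{diag}(a,a^{-1})$ acts by the signed permutation
matrix $\sigma_a(s)s^{-1}$. (See \cite[Theorem~II and Remark~4.5]{DLN}.)
\item[{\bf (M4)}] If $p$ divides $N$, then $v(D)>0$. (This is the Cauchy
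theorem \cite[Theorem~3.9]{BNRW}.)
\end{itemize}
As before, $p$ is a prime and $v$ is any valuation with $v(p)=1$. Write
$n=qn'$ where $q=p^k$ and $p\nmid n'$, and let $F'=\Q(\zeta_{n'})$. The
extension $F/F'$ is totally ramified at $v$; we identify its Galois group
$I$ with $(\Z/q\Z)^\times$. We regard $G=\SL_2(\Z/q\Z)$ as a direct factor
of $\SL_2(\Z/n\Z)$ and consider its elements
\[ u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\bar u=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
h_a=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.\]
The same letters will denote their images under $\rho$. Thus, $u$ is a
diagonal matrix whose entry $u_X$ is the $p$-part of $t_X$, and
$\bar u=su^{-1}s^{-1}$. We have $u_{\sigma_aX}=u_X^{a^2}$ for $a\in I$, and
some $u_X$ has order $q$.

\begin{lem} \label{lemPQ} Let $P$ and $Q$ be the orthogonal projections
onto an eigenspace of $u$ and an eigenspace of $\bar u$, respectively. If
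$\lambda\neq 0$ is an eigenvalue of $PQP$, then $v(D)\geq-v(\lambda)$.
\end{lem}

\begin{proof} We have $Q=sP's^{-1}$, where $P'$ and $P$ are diagonal
matrices with entries $0$ and $1$. So, by {\bf (M1)}, the entries of
$D\,PQP$ are algebraic integers.
\end{proof}

Note that $P$ and $Q$ lie in the image of the group algebra of $G$. We may
therefore look for $\lambda$ in any $G$-submodule.

\begin{exmp} \label{exp1} For odd $m\geq 5$, the category $\cT_m$ is
modular. Its twists are $\zeta_m^{j(j+1)}$ for $0\leq j\leq (m-3)/2$, and
its global dimension is $m/(4\sin^2(\pi/m))=m/|1-\zeta_m|^2$; see, for
example, \cite{NWZ} or \cite{CPS}. Let $m$ be a power of $p$. Then
$v(\dim\cT_m)=v(m)-2/\varphi(m)$ for every choice of $v$, and
\[ N(\cT_m)=m,\qquad M(\cT_m)=m\,p^{-2/\varphi(m)}.\]
An Ising modular category has exponent $16$ and global dimension $4$. Let
$\cC_2$ be such a category, $\cC_3=\cT_9$, and $\cC_p=\cT_p$ for primes
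$p\geq 5$. In each case, $N(\cC_p)$ is a power of $p$ and
$N(\cC_p)=c_p\,M(\cC_p)$.
\end{exmp}

\begin{prop} \label{prop1} Assume that $p\geq 5$, $k=1$ and $v(D)<1$. Then
a Galois conjugate of $\cT_p$ is a Deligne factor of $\cC$. In particular,
$v(D)\geq 1-2/(p-1)$.
\end{prop}

\begin{proof} Since $s_{X0}=s_{0X}\neq 0$ for all $X$, we have (as in
\cite{BNRW2}):
\begin{equation*}
\mbox{no proper non-zero $\rho$-stable subspace is spanned by vectors
$e_X$.} \tag{$*$}
\end{equation*}

First we show that $u$ has no non-zero fixed vector. Let $P$ be the
projection onto the fixed space of $u$ and $Q=wPw^{-1}$. For
$y\in\F_p^\times$ we have $\bar u^y=u^{1/y}h_{1/y}\,w\,u^{1/y}$. Setting
$H=\sum_{a\in\F_p^\times}h_a$ and $R=PwP$, we obtain
\[ p\,PQP=\sum_{y\in\F_p}P\bar u^yP=P+HR.\]
The operator $H$ commutes with $P$ and $w$. So $PQP$ acts as $1/p$ on
$\im P\cap\ker H$, and this space is zero by Lemma~\ref{lemPQ}. Hence all
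$h_a$ act trivially on $\im P$. Since $w^{-1}=wh_{-1}$, the operator $R$ is
then Hermitian and $R^2=PQP$. Thus $pR^2=1+(p-1)R$ on $\im P$, and each
eigenvalue of $R$ on this space is $1$ or $-1/p$. The second value is
excluded by Lemma~\ref{lemPQ}. As $w$ is unitary, it follows that $w$ acts
trivially on $\im P$. So $\im P$ is the space of $G$-fixed vectors, which
is $\rho$-stable. By ($*$), and since $u\neq 1$, it is zero.

We recall the simple $G$-modules without $u$-fixed vectors; see
\cite[\S 4.1]{Bu} and \cite[Chap.~5]{Bo}. Let $\mu\subseteq\F_{p^2}^\times$
be the subgroup of order $p+1$ and $\psi\neq 1$ be a character of $\mu$.
Let $V_\psi$ be the space of all $f\colon\F_{p^2}\rightarrow\C$ such that
$f(zx)=\psi(z)f(x)$ for $z\in\mu$. This is a $G$-module, where
\[ (uf)(x)=\zeta_p^{\,x^{p+1}}f(x),\qquad
(wf)(x)=\pm\frac1p\sum_{y\in\F_{p^2}}\zeta_p^{\,x^py+xy^p}f(y).\]
It is simple if $\psi^2\neq 1$. If $\psi^2=1$, it is the sum of two simple
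modules $W_\pm$ of dimension $(p-1)/2$. The eigenvalues of $u$ on $W_+$
and $W_-$ are the $\zeta_p^a$ where $a$ runs over the quadratic residues
and non-residues, respectively. These are all the modules in question.

Assume that $V_\psi$ occurs in $\rho$, where $\psi^2\neq 1$. Now let $P$ be
the projection onto the $\zeta_p$-eigenspace of $u$ and $Q=wPw^{-1}$. In
$V_\psi$, this eigenspace is spanned by $\psi$ (extended by zero). So $PQP$
has the eigenvalue
\[ |J|^2/p^2=\psi(-1)J^2/p^2\qquad\mbox{where}\qquad
J=\sum_{z\in\mu}\psi(z)\,\zeta_p^{\,z+z^{-1}}.\]
We find $v(J)$ by Stickelberger's method. Let $a(z)\in\{0,\ldots,p-1\}$
represent $z+z^{-1}\in\F_p$. Then
\[ J=\sum_{i=0}^{p-1}b_i\,(\zeta_p-1)^i\qquad\mbox{where}\qquad
b_i=\sum_{z\in\mu}\psi(z)\binom{a(z)}{i}\in\Z[\zeta_{p+1}].\]
In the residue field of $v$ we have $\psi(z)=z^{\pm j}$, where
$1\leq j\leq(p-1)/2$, and the binomial coefficient is a polynomial in
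$z+z^{-1}$ of degree $i$ with leading coefficient $1/i!$. Summing over
$\mu$, we see that the residue of $b_i$ is $0$ for $i<j$ and $1/j!$ for
$i=j$. Since $p$ is unramified in $\Q(\zeta_{p+1})$, we have $v(b_i)\geq 1$
for $i<j$. Hence $v(J)=j/(p-1)\leq 1/2$, and Lemma~\ref{lemPQ} yields
$v(D)\geq 1$, a contradiction.

Thus only $W_\pm$ occur. The two isotypic components are $\rho$-stable,
and they are sums of eigenspaces of $u$. So, by ($*$), just one of the two
modules occurs; call it $W$. We can then write $\rho=W\otimes\rho'$ and
$s=w|_W\otimes s'$, where $\rho'$ is a representation of $\SL_2(\Z/n'\Z)$.
Let $\Pi_0=\{X\in\Pi\mid u_X=u_0\}$ and let $\xi\in W$ be a unit vector
with $u\xi=u_0\xi$. For $X\in\Pi_0$ we have $e_X=\xi\otimes e_X'$, and the
$e_X'$ form an orthonormal basis for $\rho'$. Let $\Lambda\ni 1$ be a set
of representatives of $\F_p^\times/\{\pm 1\}$. The vectors $h_a\xi$
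($a\in\Lambda$) form an orthonormal basis of $W$; let $(w_{ab})$ be the
matrix of $w$ in this basis. By {\bf (M3)}, we can identify $\Pi$ with
$\Lambda\times\Pi_0$ in such a way that
$e_{(a,X)}=\eta_{a,X}\,h_a\xi\otimes e_X'$ for certain signs $\eta_{a,X}$.
Then
\[ s_{(a,X),(b,Y)}=\eta_{a,X}\,\eta_{b,Y}\,w_{ab}\,s_{XY}'\qquad
\mbox{and so}\qquad \chi_{(b,Y)}\bigl((a,0)\bigr)=
\eta_{a,0}\,w_{ab}/w_{1b}.\]
View the complexified Grothendieck ring as the algebra of functions on its
characters. Since $(w_{ab})$ is invertible, the objects $(a,0)$ span the
subalgebra of those functions which only depend on $b$. So they are the
simple objects of a fusion subcategory $\cT$. The above formula also shows
that the $S$-matrix of $\cT$ is invertible. By M\"uger
\cite[Theorem~4.2]{Mu}, $\cT$ is therefore a Deligne factor of $\cC$.

Finally, the objects $(a,0)$ form the $I$-orbit of $0$. Hence the Galois
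group is transitive on the characters of the Grothendieck ring of $\cT$.
The twists of $\cT$ are the numbers $u_0^{a^2-1}$, so $N(\cT)=p$. By the
main result of \cite{NWZ}, a modular category of prime exponent $p$ with
transitive Galois action is a Galois conjugate of $\cT_p$. The last
assertion follows from Example~\ref{exp1}.
\end{proof}

\begin{prop} \label{prop2} Assume that $p$ is odd and $k=2$. Then
$v(D)\geq 2-2/\varphi(p^2)$.
\end{prop}

\begin{proof} We use Clifford theory with respect to the abelian normal
subgroup $G_1=\{1+pB\mid B\in\mathfrak{sl}_2(\F_p)\}$ of $G$. Let $\zeta$
be an eigenvalue of $u$ of order $p^2$ and $\omega=\zeta^p$. The characters
of $G_1$ are given by
\[ 1+pB\mapsto\omega^{\operatorname{trace}(AB)}\qquad\mbox{where}\qquad
A=[a,b,c]:=\begin{pmatrix}a&b\\c&-a\end{pmatrix}\in\mathfrak{sl}_2(\F_p).\]
Let $E_A$ be the corresponding projection. Then $gE_Ag^{-1}=E_{gAg^{-1}}$
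for $g\in G$. On $\im E_A$, the elements $u^p$ and $\bar u^p$ act as
$\omega^c$ and $\omega^b$, respectively. We have
\[ u^xAu^{-x}=[a+xc,\;b-2xa-x^2c,\;c],\qquad
\bar u^yA\bar u^{-y}=[a-yb,\;b,\;c+2ya-y^2b].\]
For $\Delta\in\F_p$, the sum of the spaces $\im E_A$ with $a^2+bc=\Delta$
is a $G$-submodule. Choose $\Delta$ such that $u$ has the eigenvalue
$\zeta$ on it. From now on we work in this submodule and only consider
matrices $A$ with $a^2+bc=\Delta$.

Let $b_0=\Delta-1$ and choose $\eta\in\C$ with $\eta^p=\omega^{b_0}$. Let
$E$ be the sum of the $E_A$ with $c=1$, and $E'$ be the sum of those with
$b=b_0$. The projections onto the $\zeta$-eigenspace of $u$ and the
$\eta$-eigenspace of $\bar u$ are
\[ P=\frac1p\sum_{x\bmod p}\zeta^{-x}u^xE\qquad\mbox{and}\qquad
Q=\frac1p\sum_{y\bmod p}\eta^{-y}\bar u^yE'.\]
We have $EE'=E_++E_-$, where $E_\pm$ belongs to $A_\pm=[\pm1,b_0,1]$. Hence
\[ PQP=P(E_++E_-)\,Q\,(E_++E_-)P.\]
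The $p$ matrices $A$ with $c=1$ are permuted cyclically by $u$. This gives
$E_\pm PE_\pm=E_\pm/p$ and $PE_\pm P=P/p$. So $\iota=\sqrt{p}\,E_+P$ is an
isometry from $\im P$ onto $\im E_+$. Moreover, $\bar u^y$ centralises
$A_\pm$ only if $y\equiv 0 \bmod p$, and so $E_\pm QE_\pm=E_\pm/p$.
Finally, $\bar u^y$ conjugates $A_+$ to $A_-$ if and only if $yb_0=2$ in
$\F_p$.

If $b_0=0$, then we obtain $PQP=2P/p^2$, and so $v(D)\geq 2$ by
Lemma~\ref{lemPQ}. Now let $b_0\neq 0$ and choose $y\in\Z$ with $yb_0=2$,
taking $y=-2$ if $b_0=-1$. Then $z=u^2\bar u^y$ centralises $A_+$, and
\[ PE_-QE_+P=p^{-1}\eta^{-y}\zeta^{-2}\,PzE_+P=
p^{-2}\eta^{-y}\zeta^{-2}\,\iota^*z\,\iota.\]
The operator $PE_+QE_-P$ is the adjoint of this one. Hence, if $\beta$ is
an eigenvalue of $z$ on $\im E_+$, then $PQP$ has the eigenvalue
\[ \lambda=p^{-2}(2+\alpha+\alpha^{-1})=p^{-2}\alpha^{-1}(1+\alpha)^2
\qquad\mbox{where}\qquad\alpha=\eta^{-y}\zeta^{-2}\beta.\]

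We claim that $p^2$ does not divide the order of $\beta$. The matrix $z$
has trace $2+2y$. If $b_0\neq-1$, then this is not $\pm 2$ modulo $p$. So
the image of $z$ in $\SL_2(\F_p)$ has order prime to $p$, and the claim
follows. If $b_0=-1$, then $z=-(1+2A_+)$, where we lift $A_+$ to the
integer matrix $[1,-1,1]$, whose square is zero. So $z^{2p}=1+4pA_+$, and
this element acts trivially on $\im E_+$. The claim is proved.

On the other hand, $(\eta^y\zeta^2)^p=\omega^4\neq 1$. So the order of
$-\alpha$ is divisible by $p^2$, which implies that
$v(1+\alpha)\leq 1/\varphi(p^2)$. It remains to apply Lemma~\ref{lemPQ}.
\end{proof}

\begin{prop} \label{prop3} Assume that $p$ is odd and $k\geq 3$. Then
$v(D)\geq k-2p^{1-k}$.
\end{prop}

\begin{proof} Let $X\in\Pi$ be such that $u_X$ has order $q$. Let
$L=\Q(\zeta_{n/p})$, $L_0=\Q(\zeta_{pn'})$ and $\Sigma=\Gal(F/L_0)$. The
group $\Gal(F/L)$ is generated by an element $\sigma$ with
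$\sigma(\zeta_q)=\zeta_p\zeta_q$. Since $\Sigma$ has odd order, the numbers
$u_{\tau X}=\tau^2(u_X)$ ($\tau\in\Sigma$) are distinct. So, by {\bf (M3)},
the vectors $(\tau(s_{XY}))_{Y\in\Pi}$, for $\tau\in\Sigma$, are distinct
rows of $s$ up to sign. In particular, they are orthonormal.

Define $y_Y\in L$ by
\[ \zeta_q\,y_Y=\frac1p\sum_{i=0}^{p-1}\zeta_p^{-i}\,\sigma^i(s_{XY}).\]
In the notation of Lemma~\ref{lemcomp}, this is the component $x_1$ of
$x=s_{XY}$; its complex conjugate is a component of $\overline{s_{XY}}$.
That lemma and {\bf (M1)} show that
\[ v(y_Y),\;v(\overline{y_Y})\;\geq\;-v(D)/2-p^{1-k}.\]
For $\tau\in\Gal(L/L_0)$, the above orthonormality yields
\[ \sum_{Y\in\Pi}y_Y\,\tau(\overline{y_Y})=\left\{\begin{array}{cl}
1/p & \quad\mbox{if $\tau=1$},\\ 0 & \quad\mbox{otherwise}.
\end{array}\right.\]
Now we use the Galois action on the columns of $s$. By {\bf (M3)}, we have
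$y_{\sigma Y}=\pm\zeta_p\,y_Y$. Hence $y_Y=0$ if $\sigma Y=Y$. Furthermore,
since $\tau$ fixes $\zeta_p$, the summand $y_Y\,\tau(\overline{y_Y})$ is
constant on each $\sigma$-orbit. So Lemma~\ref{lemdiff} applies to the
elements $p^2y_Y$ and $\overline{y_Y}$, where $Y$ runs over representatives
of the $\sigma$-orbits of length $p$. As $\delta(L/L_0)=k-2$, we obtain
$2-v(D)-2p^{1-k}\leq-(k-2)$, as required.
\end{proof}

\begin{prop} \label{prop4} Assume that $p=2$ and $k\geq 4$. Then
$v(D)\geq k-2$.
\end{prop}

\begin{proof} Let $X\in\Pi$ be such that $u_X$ has order $q$. Since $f_X$
divides $D$, it is enough to derive a contradiction from the assumption
that $v(f_X)<k-2$.

The stabiliser $I_X$ of $X$ in $I$ is contained in
$\{\pm1,\pm1+q/2\}$. Let $L\subseteq F$ be its fixed field; it contains
$f_X$ and the values of $\chi_X$. By the orthogonality of the rows of $s$,
Lemma~\ref{lemdiff} applies to the elements $\chi_X(Y)$ and
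$\overline{\chi_X(Y)}/f_X$. Hence
\[ v(f_X)\geq\delta(L/F')=\delta(F/F')-\delta(F/L)=
k-1-\sum_{1\neq a\in I_X}v(1-\zeta_q^{a-1}).\]
The summand is $1$ for $a=1+q/2$, and it is $4/q$ for $a=-1$ and
$a=-1+q/2$. So our assumption forces $|I_X|=4$. Thus $[L:F']=q/8$ and
$\delta(L/F')=k-2-8/q$. Since the value group of $L$ is generated by $8/q$,
we conclude that $v(f_X)=\delta(L/F')$.

Let $m_Y=|s_{XY}|^2=|\chi_X(Y)|^2/f_X\in L$. Then $\sum_Ym_Y=1$ and
$v(m_Y)\geq-\delta(L/F')$. By {\bf (M3)}, we have
$\sigma(m_Y)=m_{\sigma Y}$. So, if $\cO$ is the $I$-orbit of $Y$, then
\[ m(\cO):=\sum_{Z\in\cO}m_Z=\frac{|\cO|}{q/8}\,\Tr_{L/F'}(m_Y).\]
Since $|\cO|$ is a power of $2$, it follows from \eqref{eqtr} that
\begin{equation*}
v(m(\cO))\geq 0\qquad\mbox{whenever $|\cO|\geq q/8$}.\tag{$**$}
\end{equation*}
The central element $c=h_{1+q/2}$ of $G$ acts on $e_X$ by a sign
$\epsilon$, and we have $\sigma_{1+q/2}(s_{XY})=\epsilon s_{XY}$ for all
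$Y$. In $G$ we have the identities
\[ u\,\bar u^{-q/2}u^{-1}=c\,u^{q/2}\,\bar u^{-q/2}\qquad\mbox{and}\qquad
u^2\,\bar u^{-q/4}u^{-2}=c\,\bar u^{-q/4}.\]
We compare the entries at position $(X,X)$, noting that this entry of
$\bar u^{-y}$ is $\sum_Ym_Yu_Y^y$.

Assume first that $\epsilon=1$. As $u_X^{q/2}=-1$, the first identity gives
$\sum_Ym_Yu_Y^{q/2}=0$. So the sum of the $m_Y$ over all $Y$ for which
$u_Y$ has order $q$ equals $1/2$. These $Y$ form a union of $I$-orbits,
each of length at least $q/8$. This contradicts ($**$).

Now assume that $\epsilon=-1$. Let $m_Y\neq 0$. If $\tau=\sigma_{1+q/4}$
fixed $Y$, then we would have $\tau(s_{XY})=\pm s_{XY}$, and so
$\tau^2=\sigma_{1+q/2}$ would fix $s_{XY}$, which is not the case. Now
$\tau$ is an element of order $4$ in the cyclic group
$\{a\in I\mid a\equiv 1\bmod 4\}$ of order $q/4$. Hence the orbit of $Y$
has length at least $q/8$. By ($**$), we therefore have $v(m(\cO))\geq 0$
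for all orbits $\cO$. For $\beta\in\{\pm1,\pm i\}$, let $m^\beta$ be the
sum of the $m_Y$ over the $I$-stable set $\{Y\mid u_Y^{q/4}=\beta\}$. This
is a real number with $v(m^\beta)\geq 0$. The second identity gives
$\sum_\beta\beta\,m^\beta=0$, that is, $m^\beta=m^{-\beta}$ for all
$\beta$. But then $1=\sum_\beta m^\beta$ has positive valuation, a
contradiction.
\end{proof}

\begin{cor} \label{corloc} Assume that $p$ divides $N$. Then
\[ v(N)-v(D)\leq\left\{\begin{array}{cl} 2 & \quad\mbox{if $p=2$},\\
2/(p(p-1)) & \quad\mbox{if $p$ is odd},\end{array}\right.\]
except possibly when $p\geq 5$, $k=1$ and $0<v(D)<1$. In that case, a
Galois conjugate of $\cT_p$ is a Deligne factor of $\cC$ and
$v(N)-v(D)\leq 2/(p-1)$.
\end{cor}

\begin{proof} We have $1\leq v(N)\leq k$, and $v(D)>0$ by {\bf (M4)}. Let
$p=2$. If $k\geq 4$, we use Proposition~\ref{prop4}. If $k\leq 3$, it is
enough to note that $v(D)\geq 1$, by Proposition~\ref{propschur}(b) and
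Example~\ref{expgr}. Now let $p$ be odd. If $k\geq 2$, we use
Propositions~\ref{prop2} and~\ref{prop3}. If $k=1$ and $p=3$, then
$\sqrt{D}=s_{00}^{-1}$ lies in $F$, whose value group is $\frac12\Z$; so
$v(D)\geq 1$. The remaining case is covered by Proposition~\ref{prop1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}] Corollary~\ref{corloc} holds
for every choice of $v$, so the same bounds apply to all Galois conjugates
of $D$. Thus, if $p$ divides $N$, then $p^{v(N)-v(M)}\leq c_p$. If $p$ does
not divide $N$, then we still have $v(M)\geq 0$. Since a power of $M$ is a
positive integer, $N/M$ is the product of the numbers $p^{v(N)-v(M)}$ over
all primes $p$. This gives the inequality.

The invariant $M$ is multiplicative on Deligne products, and the exponent
of a Deligne product is the least common multiple of the exponents of its
factors. So equality holds for the product of the categories $\cC_p$ in
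Example~\ref{exp1}, taken over any finite set of primes.

By the prime number theorem (see \cite[Chap.~6 and 8]{MV}), we have
\[ \sum_{p\leq x}\log p\sim x\qquad\mbox{and}\qquad
\sum_{p\leq x}\frac{\log p}{p-1}=\log x-\gamma+o(1)\qquad
(x\rightarrow\infty).\]
Now $c_p=p^{2/(p-1)}$ for all $p\neq 3$, while $c_3$ is $3^{-2/3}$ times
that value. Hence
\[ \prod_{p\leq x}c_p\sim Cx^2\qquad\mbox{where}\qquad
C=3^{-2/3}e^{-2\gamma}.\]
For the product of all $\cC_p$ with $p\leq x$, we obtain $N/M\sim Cx^2$
and $\log M\sim\log N\sim x$. So the upper limit is at least $C$.

Conversely, let $\cC$ be arbitrary and let $x\geq 3$ be the largest prime
such that $\prod_{5\leq p\leq x}p\leq N$. Then $N$ has at most as many
prime divisors $p\geq 5$ as this product. Since all $c_p$ exceed $1$ and
$c_p$ decreases for $p\geq 5$, we have $N/M\leq\prod_{p\leq x}c_p$. As
$N\rightarrow\infty$, we have $x\sim\log N$ and so
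$N/M\leq(C+o(1))(\log N)^2$. This implies that $\log N\leq(1+o(1))\log M$
and, hence, $N/M\leq(C+o(1))(\log M)^2$. Along a sequence in which $N$ is
bounded and $M\rightarrow\infty$, the quotient in the theorem tends to $0$.
So the upper limit equals $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}] If the exceptional case in
Corollary~\ref{corloc} does not occur for any $p$ and $v$, then the first
paragraph of the previous proof gives $N\leq\kappa M$. This proves (a).

For (b), let $\cC$ be the Drinfeld centre of $\cA$. This is a modular
category with $D=(\dim\cA)^2$, and $N=N(\cA)$ by \cite[Cor.~7.8]{NS1}. By
Proposition~\ref{propschur}(a) and Example~\ref{expgr}, we have $v(D)=0$ or
$v(D)\geq 1$ for all $v$. So, again, the exceptional case does not occur.
\end{proof}

\begin{cor}[See \protect{\cite[Theorem~4.3]{CPS}} in the prime power case]
\label{cornorm} For every modular category $\cC$, the exponent $N(\cC)$
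divides $4\operatorname{Ndim}(\cC)$.
\end{cor}

\begin{proof} The number $v(\operatorname{Ndim}(\cC))$ is an integer, and
it is at least $v(D)$. By Corollary~\ref{corloc}, we have
$v(D)\geq v(N)-1/2$ if $p$ is odd, and $v(D)\geq v(N)-2$ if $p=2$.
\end{proof}

\begin{rem} \label{finrem} The bounds in Propositions~\ref{prop1}
and~\ref{prop2} are attained by $\cT_p$ and $\cT_{p^2}$, and the bound in
Proposition~\ref{prop4} is attained for $k=4$ by the Ising categories. We
do not claim that Proposition~\ref{prop3} is optimal. The categories
$\cT_{p^k}$ suggest that the best bound for odd $p$ is $k-2/\varphi(p^k)$.
Such an improvement would not change Theorem~\ref{main1} or the constant in
Theorem~\ref{main2}.
\end{rem}

\end{document}
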